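\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\Ps}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Paley}{\operatorname{Paley}}
\newcommand{\PGL}{\operatorname{PGL}}
\providecommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{Second largest maximal integral point sets over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $q\equiv 3\pmod 4$, the integral point sets in the affine plane over $\F_q$ are the cliques of the Paley graph of order $q^2$. The largest ones are lines, and it has been conjectured that the second largest maximal ones have $\frac{q+3}{2}$ points.

In this article we prove this for all primes $q>3$ in that residue class, and for all but finitely many prime powers in it. For all but finitely many odd prime powers $q$ which are not prime, we also classify the maximal cliques with at least $\frac{q+1}{2}$ points: they are the lines and the members of two known series. For primes $q\equiv 1\pmod 4$ we obtain an upper bound which exceeds the conjectured value by one.
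\end{abstract}

\maketitle

\section{Introduction}

Point sets with pairwise integral distances are a classical topic of Euclidean geometry, and they have a natural counterpart over finite fields. A subset of $\F_q^2$ is called integral if $(x_1-y_1)^2+(x_2-y_2)^2$ is a square in $\F_q$ for any two of its points $x$ and $y$. For $q\equiv 3\pmod 4$ these sets are exactly the cliques of the Paley graph $\Paley(q^2)$. Blokhuis \cite{blokhuis} proved for every odd $q$ that the largest cliques of this graph are lines.

Baker, Ebert, Hemmeter and Woldar \cite{behw} constructed maximal cliques of size $\frac{q+3}{2}$ for $q\equiv 3\pmod 4$ and of size $\frac{q+1}{2}$ for $q\equiv 1\pmod 4$. They conjectured that no maximal clique has a size strictly between this number and $q$. A second series of the same size is due to Kiermaier and Kurz \cite{kk} for $q\equiv 3\pmod 4$, and to Goryainov, Kabanov, Shalaginov and Valyuzhenich \cite{gksv} in general. For $q\geq 25$ there should be no further examples of this size, see \cite[Conjecture~3(c),(d)]{kk} and \cite{bgsy}. Both conjectures have been checked for $q\leq 109$, see \cite{bgsy}, and the additional examples for $q\leq 23$ are described in \cite{cgh}.

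The best general upper bounds known to us come from the extension theorems of Sz\H{o}nyi \cite{szonyi} and Sziklai \cite{sziklai}. They show that a clique with more than $q-\frac12\sqrt q$ points is collinear. For prime $q$ the method tolerates a deficit which is a small fraction of $q$.

Theorem~\ref{thm:prime} shows that for prime $q$ every clique with more than $\frac{q+3}{2}$ points is collinear, which is sharp for $q\equiv 3\pmod 4$. Theorem~\ref{thm:power} proves both conjectures, in both residue classes, for $q=p^r$ with $r\geq 2$, provided that $p\geq 127$ or $r\geq 100p^9$. This leaves out only finitely many non-prime $q$. What remains open is listed in Section~\ref{sect:remarks}.

We start from the observation that on a large clique, the functions $(x-b)^{(q+1)/2}$ span the same space as their conjugates. Expansions of such powers go back to Carlitz \cite{carlitz}, and linear combinations of them underlie the clique bound of Hanson and Petridis \cite{hp}. For prime $q$ the space is a Reed--Solomon code, and we use the classical fact that such a code determines its evaluation points up to a projectivity. For non-prime $q$ many binomial coefficients vanish, and we have to study how the space grows under multiplication. Fractional linear maps were used in \cite{gms} to relate the two series, and Weil's bound is applied to maximal cliques in \cite{kk,my}.

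\section{Definitions and basic properties}

Throughout, $q=p^r$ is a power of an odd prime $p$, and
\[
  m:=\frac{q+1}{2},\qquad h:=\frac{p-1}{2}.
\]
We identify the affine plane with $\F_{q^2}$, write $\bar z:=z^q$, and denote an algebraic closure of $\F_{q^2}$ by $K$. The quadratic character $\chi$ of $\F_{q^2}$ satisfies
\begin{equation}\label{eq:chi}
  \bar z^{\,m}=\chi(z)z^m .
\end{equation}
An element $z$ is a square in $\F_{q^2}$ if and only if its norm $z\bar z$ is a square in $\F_q$. In particular $\chi=1$ on $\F_q^*$.

\begin{definition}
A set $\Ps\subseteq\F_{q^2}$ is a \emph{clique} if $\chi(a-b)=1$ for all distinct $a,b\in\Ps$. Two cliques are \emph{isomorphic} if an automorphism of $\Paley(q^2)$ maps one onto the other.
\end{definition}

The maps $z\mapsto\alpha z+\beta$ with $\chi(\alpha)=1$ are automorphisms. A line through two points of a clique is itself a clique, so a maximal clique is either a line or not collinear.

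We fix $i\neq 0$ with $\bar i=-i$ and a non-square $\nu\in\F_{q^2}$, and put
\[
  S:=\{s\in\F_q\mid\chi(s-i)=1\},\qquad \mu:=\{z\in\F_{q^2}\mid z^m=1\}.
\]
The two series from the introduction are
\[
  \Ps_L:=\begin{cases}S\cup\{i,-i\}&\mbox{if }q\equiv 3\pmod 4,\\ S\cup\{i\}&\mbox{if }q\equiv 1\pmod 4,\end{cases}
  \qquad
  \Ps_C:=\begin{cases}\mu\cup\{0\}&\mbox{if }q\equiv 3\pmod 4,\\ \nu\mu&\mbox{if }q\equiv 1\pmod 4.\end{cases}
\]

\begin{definition}
A \emph{circle} is an image of $\F_q\cup\{\infty\}$ under an element of $\PGL(2,q^2)$.
\end{definition}

Any three points lie on exactly one circle. The circles through $\infty$ are the lines, each extended by $\infty$. The other circles are the sets $(z-c)(\bar z-\bar c)=\rho$ with \emph{center} $c\in\F_{q^2}$ and $\rho\in\F_q^*$. Transporting $z\mapsto\bar z$ to a circle gives the \emph{reflection} in that circle. If the circle has center $c$, its reflection exchanges $c$ and $\infty$.

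For $\varphi\in K(x)$ and a power $P$ of $p$, let $\varphi^{(P)}$ arise from $\varphi$ by raising all coefficients to the power $P$. Thus $\varphi(a)^P=\varphi^{(P)}(a^P)$.

\begin{lemma}\label{lemma:circle}
Let $\varphi\in K(x)$ have degree at most $n$. If $\bar a=\varphi(a)$ holds for more than $n^2+1$ elements $a\in\F_{q^2}$, then these elements lie on a circle.
\end{lemma}

\begin{proof}
Each of these elements is a fixed point of $\varphi^{(q)}\circ\varphi$, which has degree at most $n^2$. So this map is the identity, $\varphi$ has degree $1$, and there are at least three solutions. Let $g\in\PGL(2,q^2)$ move three of them to $0$, $1$ and $\infty$. For $z=g(a)$ the equation reads $\bar z=(g^{(q)}\circ\varphi\circ g^{-1})(z)$. The map on the right fixes $0$, $1$ and $\infty$, so it is the identity.
\end{proof}

The following notion allows us to treat $\infty$ as one more point of a clique.

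\begin{definition}
A set $X\subseteq\F_{q^2}$ is \emph{coherent} if there is a function $\varepsilon:X\to\{\pm1\}$ with $\chi(a-b)=\varepsilon(a)\varepsilon(b)$ for all distinct $a,b\in X$.
\end{definition}

\begin{lemma}\label{lemma:inversion}
Let $\Ps$ be a clique, $c\in\F_{q^2}$ and $g(z)=1/(z-c)$.
\begin{enumerate}[(a)]
\item If $c\notin\Ps$, then $g(\Ps\cup\{\infty\})$ is coherent.
\item If $c\in\Ps$, then $g(\Ps\cup\{\infty\})\setminus\{\infty\}$ is a clique.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g(a)-g(b)=(b-a)g(a)g(b)$ and $g(\infty)=0$. So the finite points of the image form a coherent set, with $\varepsilon(0)=1$ and $\varepsilon(u)=\chi(u)$ for $u\neq0$. For $c\in\Ps$ this function is constantly $1$.
\end{proof}

\section{Polynomial functions on coherent sets}\label{sect:functions}

In this section $X$ is a coherent set with $\abs{X}>m$. We consider $K$-valued functions on $X$, and write $x$ and $y$ for the functions $a\mapsto a$ and $a\mapsto\bar a$. A polynomial in $x$ of degree at most $m$ is determined by its values on $X$.

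Let $W$ be the span of the monomials $x^j$ with $p\nmid\binom mj$. Digits will always refer to base $p$. We have $m=(h+1)+hp+\dots+hp^{r-1}$. So by Lucas' theorem, $x^j\in W$ if and only if $j<q$, the lowest digit of $j$ is at most $h+1$, and all other digits are at most $h$.

\begin{lemma}\label{lemma:W}
As spaces of functions on $X$, we have $W=\{\varepsilon\cdot f(y)\mid f\in W\}$.
\end{lemma}

\begin{proof}
The matrix $(b^j)$ with $b\in X$ and $0\leq j\leq m$ has rank $m+1$. Hence the polynomials $(x-b)^m$ with $b\in X$ span $W$, and so do the polynomials $(x-\bar b)^m$. By~(\ref{eq:chi}),
\begin{equation}\label{eq:basic}
  (x-b)^m=\varepsilon(b)\,\varepsilon\cdot(y-\bar b)^m\quad\mbox{on }X
\end{equation}
for all $b\in X$.
\end{proof}

For the rest of this section let $r\geq 2$. For $1\leq k<r$ we use the notation
\[
  J:=p^k,\qquad Q:=q/J,\qquad D_k:=(h+1)^{r-k}.
\]
Let $\Sigma_k$ be the set of integers $0\leq j<Q$ all of whose digits are at most $h$. It has $D_k$ elements, and the largest is $\frac{Q-1}{2}$. We regard each $j\in\Sigma_k$ as having exactly $r-k$ digits.

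A polynomial in $K[x,t]$ is evaluated at $a\in X$ by substituting $(x,t)=(a,a^J)$. In particular, $t^Q$ gives the function $y$. We define
\[
  V_k(e):=\langle x^nt^j\mid 0\leq n<e,\ j\in\Sigma_k\rangle\subseteq K[x,t].
\]
For $e\leq\frac{J+3}{2}$ the exponents $n+Jj$ are distinct and at most $m$, so evaluation is injective on $V_k(e)$. As spaces of functions,
\[
  W=V_1(h+2)\qquad\mbox{and}\qquad W\subseteq V_k\!\left(\tfrac{J+3}{2}\right).
\]

\begin{definition}
By $F_k(e)$ we denote the dimension of the space of functions on $X$ given by $V_k(e)+t^QV_k(e)$. A polynomial $t^Q\phi-\psi$ with $\phi,\psi\in V_k(e)$ which vanishes on $X$ is called a \emph{relation} of \emph{width} $e$.
\end{definition}

The relations of width $e$ form a space of dimension $2eD_k-F_k(e)$.

\begin{lemma}\label{lemma:growth}
The function $F_k$ is concave on the non-negative integers, with $F_k(0)=0$. Furthermore, $F_1(h+2)\leq(h+3)D_1$.
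\end{lemma}

\begin{proof}
Let $A_e$ be the space of functions in the definition of $F_k(e)$. Then $A_e=\sum_{n<e}x^nA_1$, so multiplication by $x$ maps $A_e/A_{e-1}$ onto $A_{e+1}/A_e$. This gives concavity. By Lemma~\ref{lemma:W}, the space $W+yW$ is spanned by the functions $\varepsilon y^{n+pj}$ with $0\leq n\leq h+2$ and $j\in\Sigma_1$.
\end{proof}

\begin{lemma}\label{lemma:bezout}
Let $\alpha,\beta\geq1$, and let $\Psi\in K[x,t]\setminus\{0\}$ vanish on $X$, with
\[
  \alpha\deg_x\Psi+\beta\deg_t\Psi\leq q/2.
\]
Then $\Psi$ has an irreducible factor $G$ with the following properties.
\begin{enumerate}[(a)]
\item $G$ vanishes at more than $\alpha\deg_xG+\beta\deg_tG$ points of $X$.
\item $G$ involves both variables.
\item $G$ divides every $\Phi$ which vanishes on $X$ and has $\deg_t\Phi\leq\alpha$ and $\deg_x\Phi\leq\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If no irreducible factor satisfied (a), then summing over the factors would give $\abs{X}\leq q/2$. An irreducible polynomial in one variable vanishes at no more than one point of $X$, so (a) implies (b). By B\'ezout's theorem on $\mathbb{P}^1\times\mathbb{P}^1$, coprime polynomials $G$ and $\Phi$ have at most $\deg_xG\deg_t\Phi+\deg_tG\deg_x\Phi$ common zeros. So (a) also implies (c).
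\end{proof}

\begin{lemma}\label{lemma:orders}
Let $K'\supseteq K$ be an algebraically closed field.
\begin{enumerate}[(a)]
\item Let $\varphi\in K'(t)$ be non-constant, and let $P$ be the largest power of $p$ with $\varphi\in K'(t^P)$. Apart from the poles of $\varphi$ and fewer than $2\deg\varphi$ further values $\tau\in K'$, the function $\varphi-\varphi(\tau)$ vanishes to order exactly $P$ at $\tau$.
\item For each $\tau\in K'$, the sets $\{t^j\mid j\in\Sigma_k\}$ and $\{(t-\tau)^j\mid j\in\Sigma_k\}$ have the same span over $K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $\varphi=g(t^P)$ with $g'\neq0$, and the exceptions correspond to the zeros of $g'$. Part (b) follows from Lucas' theorem.
\end{proof}

\section{Large maximal cliques}

\subsection{Known results and statement of the theorems}

\begin{theorem}(Baker, Ebert, Hemmeter and Woldar, 1996 \cite{behw}; Kiermaier and Kurz, 2009 \cite{kk}; Goryainov, Kabanov, Shalaginov and Valyuzhenich, 2018 \cite{gksv})\\
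\label{thm:known}
The sets $\Ps_L$ and $\Ps_C$ are cliques. Their size is $\frac{q+3}{2}$ for $q\equiv 3\pmod 4$ and $\frac{q+1}{2}$ for $q\equiv 1\pmod 4$.
\end{theorem}

Their maximality is known as well, but we will not need it. Our results are the following.

\begin{theorem}\label{thm:prime}
Let $q$ be an odd prime. Every clique of $\Paley(q^2)$ with more than $\frac{q+3}{2}$ points is collinear.
\end{theorem}

\begin{theorem}\label{thm:power}
Let $q=p^r$ with $r\geq 2$, and assume that $p\geq 127$ or $r\geq 100p^9$. Every clique of $\Paley(q^2)$ with at least $\frac{q+1}{2}$ points is collinear, or isomorphic to a subset of $\Ps_L$ or of $\Ps_C$.
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{enumerate}[(a)]
\item Let $q\equiv 3\pmod 4$ be a prime greater than $3$, or a prime power as in Theorem~\ref{thm:power}. Then the second largest size of a maximal integral point set in $\F_q^2$ is $\frac{q+3}{2}$.
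\item For every $q$ as in Theorem~\ref{thm:power}, the maximal cliques with at least $\frac{q+1}{2}$ points form exactly three isomorphism classes. They are represented by $\F_q$, $\Ps_L$ and $\Ps_C$.
\end{enumerate}
\end{corollary}

\begin{proof}
The cliques $\Ps_L$ and $\Ps_C$ are not collinear. By Theorems~\ref{thm:prime} and~\ref{thm:power}, they have the largest possible size among the non-collinear cliques, so they are maximal. It remains to see that they are not isomorphic in (b). Every automorphism has the form $z\mapsto\alpha z^{p^n}+\beta$ by \cite{carlitz}, so it preserves lines. Now $\Ps_L$ has $\frac{q-1}{2}$ collinear points, while $\Ps_C$ has at most three.
\end{proof}

\subsection{Prime fields}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Let $\Ps$ be a clique with $\abs{\Ps}\geq m+2$. By Lemma~\ref{lemma:inversion}(a), a fractional linear map takes $\Ps\cup\{\infty\}$ to a coherent set with at least $m+3$ points. Let $X$ be any subset of it with exactly $m+3$ points.

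Since $m<p$, the space $W$ consists of all polynomials of degree at most $m$. Put
\[
  w(a):=\prod_{b\in X\setminus\{a\}}(a-b)^{-1}.
\]
Lagrange interpolation gives $\sum_{a\in X}w(a)a^j=0$ for $0\leq j\leq m+1$. So the orthogonal complement of $W$ with respect to the standard bilinear form is $\langle w,wx\rangle$. By Lemma~\ref{lemma:W} it also equals $\langle\varepsilon\bar w,\varepsilon\bar wy\rangle$. Hence there are polynomials $l_1,l_2$ of degree at most $1$ with
\[
  \varepsilon\bar w=w\,l_1(x),\qquad \varepsilon\bar wy=w\,l_2(x).
\]
Then $l_1$ has no zero in $X$, and $\bar a=l_2(a)/l_1(a)$ for all $a\in X$. By Lemma~\ref{lemma:circle}, $X$ lies on a circle.

Three points determine a circle, and $X$ was arbitrary. So all of $\Ps\cup\{\infty\}$ lies on one circle, which means that $\Ps$ is collinear.
\end{proof}

\subsection{Cliques with many points on a circle}

For Theorem~\ref{thm:power} it will be enough to find a circle through a large part of the clique. We use Weil's bound in the following form, see \cite[Theorem~5.41]{lidl}: if $\eta$ is the quadratic character of $\F_q$ and $f\in\F_q[T]$ is monic and squarefree of degree $n\geq1$, then $\abs{\sum_{s\in\F_q}\eta(f(s))}\leq(n-1)\sqrt q$.

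\begin{lemma}\label{lemma:end}
Let $q\geq 256$ and let $\Ps$ be a clique. Assume that a circle $Z$ contains more than $q/3$ points of $Y:=\Ps\cup\{\infty\}$. Then $\Ps$ is collinear, or isomorphic to a subset of $\Ps_L$ or of $\Ps_C$.
\end{lemma}

\begin{proof}
We choose a map $g$ with $g(Z)=\F_q\cup\{\infty\}$. If $\infty\in Z$, we take it of the form $g(z)=\alpha z+\beta$. Otherwise we take $g(z)=\alpha/(z-c)+\beta$ with $c\in\Ps\cap Z$. By Lemma~\ref{lemma:inversion}(b), in both cases all non-zero differences in $\Ps':=g(Y)\setminus\{\infty\}$ have character $\chi(\alpha)$. Since $\Ps'$ has more than $q/3-1$ points in $\F_q$, we get $\chi(\alpha)=1$, and $\Ps'$ is a clique.

Assume that $z_1,z_2\in\Ps'\setminus\F_q$ are neither equal nor conjugate. Their minimal polynomials $f_1,f_2$ over $\F_q$ are distinct irreducible quadratics. Both take square values on $\Ps'\cap\F_q$. So
\[
  \abs{\Ps'\cap\F_q}\leq\frac14\sum_{s\in\F_q}\bigl(1+\eta(f_1(s))\bigr)\bigl(1+\eta(f_2(s))\bigr)\leq\frac{q+5\sqrt q}{4}<\frac q3-1,
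\]
a contradiction. Hence at most two points of $Y$ are outside $Z$, and if there are two, the reflection in $Z$ exchanges them.

\begin{enumerate}[(1)]
\item The case $\infty\in Z$:\\
Here $\Ps'$ is isomorphic to $\Ps$. If it is not contained in $\F_q$, an affine map with coefficients in $\F_q$ achieves $i\in\Ps'\subseteq S\cup\{i,-i\}$. By~(\ref{eq:chi}) we have $\chi(2i)=(-1)^m$. So $-i$ can occur only for $q\equiv 3\pmod 4$, and $\Ps'\subseteq\Ps_L$.

\item The case $\infty\notin Z$:\\
After a translation, $Z$ is given by $z\bar z=\rho$, and $\Ps\subseteq Z\cup\{0\}$. For distinct $a,b\in\Ps\cap Z$ we have $\bar a-\bar b=-\rho(a-b)/(ab)$, so~(\ref{eq:chi}) gives $(ab)^m=(-\rho)^m$. As there are at least three such points, $a^m$ is the same for all of them. Thus $\Ps\cap Z\subseteq a\mu$ and $\chi(a)=\rho^m/a^{2m}=(-1)^m$. For $q\equiv 3\pmod 4$ we get $\Ps\subseteq a\Ps_C$, where $a$ is a square. For $q\equiv 1\pmod 4$ the element $a$ is a non-square. So $0\notin\Ps$ and $\Ps\subseteq(a/\nu)\Ps_C$, where $a/\nu$ is a square. \qedhere
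\end{enumerate}
\end{proof}

\subsection{Extension fields of large characteristic}

\begin{lemma}\label{lemma:large_p}
Let $p\geq 127$ and $r\geq2$, and let $X$ be coherent with $\abs{X}>m$. Then some circle contains more than $q/3$ points of $X$.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sect:functions} with $k=1$ and omit this index. So $Q=q/p$ and $D\geq h+1$. Our strategy is to find one irreducible curve on which all relations of moderate width hold, and then to show that this curve describes a circle.

Put $\delta(e):=F(e)-eD$. For $e\leq h+2$ this is the dimension of the quotient $(V(e)+yV(e))/V(e)$ of spaces of functions on $X$. By Lemma~\ref{lemma:growth}, $\delta$ is concave and $\delta(h+2)\leq D$. The exponents $n+pj$ with $0\leq n<p$ and $j\in\Sigma$ are distinct, and only $h-1$ of them exceed $m$. Hence $\delta(p)\geq-(h-1)\geq-D$. Since $p-(h+2)=h-1$, concavity gives
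\begin{equation}\label{eq:delta}
  \delta(e)\leq D\left(1+2\,\frac{h+2-e}{h-1}\right)\qquad\mbox{for }e\leq h+2 .
\end{equation}

In particular $\delta(6)<3D$. Let $u:=\lceil\frac{h+1}{2}\rceil\leq\frac{p+3}{4}$. The monomials $x^nt^j\in V(6)$ in which the leading digit of $j$ is less than $u$ span a space of dimension $6uD/(h+1)\geq3D$. So this space contains some $\phi\neq0$ which occurs in a relation $\Psi=t^Q\phi-\psi$ of width $6$. We have
\[
  \Psi\neq0,\qquad\deg_x\Psi\leq5,\qquad\deg_t\Psi\leq Q\left(1+\frac up\right)\leq Q\,\frac{5p+3}{4p}<2Q.
\]

Let $d:=\lceil p/3\rceil+1$. Then $\frac{p+3}{3}\leq d\leq\frac{p+5}{3}\leq h$, and
\[
  \frac{3Q}{2}\deg_x\Psi+d\deg_t\Psi\leq Q\left(\frac{15}{2}+\frac{5p+29}{12}\right)\leq\frac q2,
\]
because $p\geq119$. We apply Lemma~\ref{lemma:bezout} with $\alpha=3Q/2$ and $\beta=d$. The resulting factor $G$ divides every relation of width $d+1$, and it vanishes at more than $d\deg_tG$ points of $X$.

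Let $L$ be the field of fractions of $K[x,t]/(G)$. Both $x$ and $t$ are transcendental over $K$ in $L$. We write $y=t^Q$ in $L$ as well, and let $V'$ be the image of $V(d+1)$ in $L$. All relations of width $d+1$ hold in $L$. So $(V'+yV')/V'$ is a quotient of the corresponding space on $X$, and its dimension is at most $\delta(d+1)$. It follows that
\[
  \dim(V'+yV'+\dots+y^lV')\leq\dim V'+l\,\delta(d+1)\qquad\mbox{for all }l.
\]
If $V'$ contains $R$ elements which are linearly independent over $K(y)$, then the left side is at least $(l+1)R$. Letting $l$ tend to infinity and using~(\ref{eq:delta}), we obtain
\begin{equation}\label{eq:rank}
  R\leq D\left(1+2\,\frac{h+1-d}{h-1}\right)<D\left(1+\frac{d}{h+1}\right).
\end{equation}
The last inequality is equivalent to $d(3p-1)>(p+1)^2$, which holds as $d\geq\frac{p+3}{3}$.

We now exclude two cases.
\begin{enumerate}[(1)]
\item The case $x\notin K(t)$:\\
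The $2D$ elements $t^j$ and $xt^j$ with $j\in\Sigma$ are linearly independent over $K(t^Q)$. This contradicts~(\ref{eq:rank}).

\item The case $x\in K(t)\setminus K(t^Q)$:\\
By Lemma~\ref{lemma:orders}(a) there is $\tau\in K$ at which $x-x(\tau)$ vanishes to order $p^n<Q$. By Lemma~\ref{lemma:orders}(b), $V'$ contains the elements $(x-x(\tau))^l(t-\tau)^j$ with $0\leq l\leq d$ and $j\in\Sigma$. We have $h+d\leq p-1$. So their orders at $\tau$ include all integers below $Q$ whose digit at $p^n$ is at most $h+d$ and whose other digits are at most $h$. There are $D(1+\frac{d}{h+1})$ such integers. Elements whose orders are distinct modulo $Q$ are linearly independent over $K(t^Q)$. Again this contradicts~(\ref{eq:rank}).
\end{enumerate}

Thus $x=g(t^Q)$ in $L$, for a non-constant rational function $g=g_1/g_2$ in lowest terms. The polynomial $g_2(t^Q)x-g_1(t^Q)$ is irreducible, so it equals $G$ up to a constant factor. From $Q\deg g=\deg_tG<2Q$ we get $\deg g=1$. Therefore more than $dQ>q/3$ points $a\in X$ satisfy $\bar a=g^{-1}(a)$, and Lemma~\ref{lemma:circle} completes the proof.
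\end{proof}

\subsection{Extension fields of large degree}

For small $p$ the choice $k=1$ leaves too little room for B\'ezout's theorem, and we have to pass to a larger $k$. We first show that a large coherent set does not lie on a curve of small bidegree.

\begin{lemma}\label{lemma:no_curve}
Let $J=p^k\geq7$ and $q\geq10J^4$, and let $X$ be coherent with $\abs{X}>m$. If $\Psi\in K[x,t]\setminus\{0\}$ vanishes on $X$, then
\[
  Q\deg_x\Psi+\frac{J+1}{2}\deg_t\Psi>\frac q2 .
\]
\end{lemma}

\begin{proof}
Assume the contrary, and let $G$ be the factor given by Lemma~\ref{lemma:bezout} for $\alpha=Q$ and $\beta=\frac{J+1}{2}$. Note that $\deg_tG\leq q/(J+1)<Q$.

Let $b\in X$ and $\tau:=b^J$. All digits of $m-1$ equal $h$, so $(x-\bar b)^{m-1}\in W$. By Lemma~\ref{lemma:W}, the function $\varepsilon(b)\varepsilon\cdot(y-\bar b)^{m-1}$ is given by some $\phi_b\in V_k(\frac{J+3}{2})$. On $X$, equation~(\ref{eq:basic}) reads
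\[
  (t-\tau)^Q\phi_b=(x-b)^{(J+1)/2}(t-\tau)^{(Q-1)/2}.
\]
Hence the polynomial
\[
  \Psi_b:=(t-\tau)^{(Q+1)/2}\phi_b-(x-b)^{(J+1)/2}
\]
vanishes on $X\setminus\{b\}$, and clearly also at $b$. It is non-zero, with $\deg_t\Psi_b\leq Q$ and $\deg_x\Psi_b\leq\frac{J+1}{2}$. So $G$ divides $\Psi_b$ for every $b\in X$.

Write $G=\sum_{n=0}^cg_n(t)x^n$ with $g_c\neq0$. Then $1\leq c\leq\frac{J+1}{2}$. Let $c=c'p^l$ with $p\nmid c'$, and define
\[
  g:=-\frac{g_{c-p^l}}{c'g_c}\in K(t),\qquad X':=\{b\in X\mid g_c(b^J)\neq0\}.
\]
We have $\deg g<Q$ and $\abs{X'}>q/2-Q>\max\{2Q,2J^4\}$.

Let $b\in X'$ and $\tau=b^J$. We extend the order $v$ at $\tau$ to a valuation of an algebraic closure of $K(t)$. Every root $\xi$ of $G$, considered as a polynomial in $x$, has $v(\xi)\geq0$ because $g_c(\tau)\neq0$. From $\Psi_b(\xi,t)=0$ we then get $v(\xi-b)\geq\frac{Q+1}{J+1}$. Comparing the coefficients of $x^{c-p^l}$ in $G/g_c$ and in $(x-b)^c$ gives
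\begin{equation}\label{eq:ramified}
  v\bigl(g-b^{p^l}\bigr)\geq\frac{Q+1}{J+1}>\frac{Q}{pJ}.
\end{equation}
In particular $g(b^J)=b^{p^l}$ for all $b\in X'$, so $g$ is not constant. Since~(\ref{eq:ramified}) holds at more than $2Q$ points, Lemma~\ref{lemma:orders}(a) shows that $g=\varphi(t^{Q/J})$ for a rational function $\varphi$ of degree less than $J$.

For $b\in X'$ put $z:=b^Q$, so that $b=\bar z^J$. With $I:=Jp^l\leq J^2$ we obtain $\varphi(z)=\bar z^I$. Raising this equation to the power $qI$ yields
\[
  \varphi^{(qI)}(\varphi(z))=z^{I^2}.
\]
The left side has degree less than $J^2\leq I^2$. So the equation is non-trivial and has at most $I^2+J^2\leq2J^4$ solutions. This contradicts $\abs{X'}>2J^4$.
\end{proof}

\begin{lemma}\label{lemma:large_r}
Let $r\geq100p^9$, and let $X$ be coherent with $\abs{X}>m$. Then some circle contains more than $q/3$ points of $X$.
\end{lemma}

\begin{proof}
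We first choose $k$ such that there are many relations of small width. Put
\[
  f_k:=\frac{F_k(p^k)}{p^kD_k}\geq0.
\]
For $k\geq2$ and $e_1:=(h+1)p^{k-1}$, the spaces $V_{k-1}(p^{k-1})$ and $V_k(e_1)$ give the same functions on $X$. Hence $f_{k-1}=F_k(e_1)/(e_1D_k)$. By Lemma~\ref{lemma:growth} the quotient $F_k(e)/e$ does not increase with $e$, and so
\[
  1+\frac{1}{h+2}\geq f_1\geq f_2\geq\cdots.
\]
Thus there is $k$ with $7\leq k\leq18p^9+6$ and $\Delta:=f_{k-1}-f_k\leq1/(9p^9)$. We fix this $k$ and write $D=D_k$. Since $r\geq4k+3$, Lemma~\ref{lemma:no_curve} applies, and $r-k\geq6$.

Because of $J/(J-e_1)=p/h\leq3$, we have
\[
  \frac{F_k(J)-F_k(e_1)}{J-e_1}\geq D(f_{k-1}-3\Delta).
\]
For $e:=J/p^7$, concavity now gives
\[
  F_k(e)\leq eDf_{k-1}+3JD\Delta\leq eD\left(1+\frac1{h+2}+\frac1{3p^2}\right).
\]

Let $\mathcal{M}$ be the space of those relations $t^Q\phi-\psi$ of width $e$ in which neither $\phi$ nor $\psi$ contains a monomial $x^nt^j$ with all six leading digits of $j$ equal to $h$. This restriction consists of $2eD(h+1)^{-6}\leq eD/(3p^2)$ linear conditions. Using $(h+1)(h+2)\leq p^2$, we get
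\begin{equation}\label{eq:many}
  \dim\mathcal{M}\geq eD\left(\frac{h+1}{h+2}-\frac2{3p^2}\right)>\frac{h}{h+1}\,eD .
\end{equation}

For a relation in $\mathcal{M}$, the $t$-degrees of $\phi$ and $\psi$ are at most $\frac{Q-1}{2}-Q/p^6$. For two relations $t^Q\phi-\psi$ and $t^Q\phi'-\psi'$ in $\mathcal{M}$, the polynomial $\phi\psi'-\phi'\psi$ vanishes on $X$. Its degrees in $x$ and $t$ are at most $2e-2$ and $Q-2Q/p^6$, and
\[
  Q(2e-2)+\frac{J+1}{2}\left(Q-\frac{2Q}{p^6}\right)\leq\frac q2+\frac{2q}{p^7}-\frac{q}{p^6}<\frac q2 .
\]
By Lemma~\ref{lemma:no_curve} it is the zero polynomial.

Evaluation is injective on $V_k(e)$, so a relation is determined by $\phi$. Let $U\subseteq V_k(e)$ be the space of all $\phi$ occurring in $\mathcal{M}$. We have shown that $\dim U=\dim\mathcal{M}$, and that $\varphi:=\psi/\phi\in K(x,t)$ is the same for all non-zero relations in $\mathcal{M}$. In particular $\varphi U\subseteq V_k(e)$.

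Assume that $\varphi\notin K(x)$. Let $K'$ be an algebraic closure of $K(x)$, let $H$ be the $K'$-span of the $t^j$ with $j\in\Sigma_k$, and let $U'\subseteq H$ be the $K'$-span of $U$. The elements of $U'$ are determined by their coefficients at $\dim_{K'}U'$ suitable powers of $t$. For elements of $U$ these coefficients are polynomials in $x$ of degree less than $e$. Hence $\dim U\leq e\dim_{K'}U'$.

As an element of $K'(t)$, the function $\varphi$ is non-constant of degree less than $Q$. By Lemma~\ref{lemma:orders}(a) there is $\tau\in K'$ at which $\varphi-\varphi(\tau)$ vanishes to order $p^n<Q$. Let $E$ be the set of orders at $\tau$ of the non-zero elements of $U'$, so that $\abs{E}=\dim_{K'}U'$. Both $U'$ and $(\varphi-\varphi(\tau))U'$ lie in $H$. By Lemma~\ref{lemma:orders}(b),
\[
  E\subseteq\Sigma_k\qquad\mbox{and}\qquad E+p^n\subseteq\Sigma_k.
\]
Since $h+1<p$, the digit at $p^n$ of each element of $E$ is less than $h$. So $\abs{E}\leq\frac{h}{h+1}D$, which contradicts~(\ref{eq:many}).

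Therefore $\varphi\in K(x)$, and $\deg\varphi<e$. Exactly $\frac{h}{h+1}eD$ monomials $x^nt^j\in V_k(e)$ have a non-zero leading digit in $j$. By~(\ref{eq:many}), some non-zero $\phi\in U$ contains none of them. Then $\phi(x,x^J)$ is a non-zero polynomial of degree less than $e+J(Q/p-1)/2<q/6$. So more than $q/3$ points $a\in X$ have $\phi(a,a^J)\neq0$, and each of them satisfies $\bar a=\varphi(a)$. Since $q/3>e^2+1$, these points lie on a circle by Lemma~\ref{lemma:circle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $\Ps$ be a clique with $\abs{\Ps}\geq m$. By Lemma~\ref{lemma:inversion}(a), a fractional linear map takes $\Ps\cup\{\infty\}$ to a coherent set with more than $m$ points. By Lemma~\ref{lemma:large_p} or Lemma~\ref{lemma:large_r}, some circle contains more than $q/3$ points of this set. The same is then true for $\Ps\cup\{\infty\}$, and Lemma~\ref{lemma:end} applies.
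\end{proof}

\section{Remarks on the remaining cases}\label{sect:remarks}

Our results fall short of the two conjectures in three respects. First, Theorem~\ref{thm:power} omits the finitely many $q=p^r$ with $p\leq113$ and $2\leq r<100p^9$. The constants have not been optimized. Second, for prime $q$ we do not classify the second largest maximal cliques. Third, for primes $q\equiv1\pmod 4$ we have not excluded non-collinear cliques of size $\frac{q+3}{2}$. In the last case there is a sufficient condition which is easy to test for a given $q$.

\begin{theorem}\label{thm:criterion}
Let $q\equiv1\pmod 4$ be a prime with $(-1)^e\binom me\not\equiv-m\pmod q$ for all $2\leq e\leq m$. Then every clique with more than $\frac{q+1}{2}$ points is collinear.
\end{theorem}

\begin{proof}
It suffices to consider a clique $\Ps$ with exactly $m+1$ points. Let $w(a):=\prod_{b\in\Ps\setminus\{a\}}(a-b)^{-1}$. The sum $\sum_aw(a)a^j$ equals $0$ for $0\leq j<m$ and $1$ for $j=m$. With~(\ref{eq:chi}) we get, for all $b\in\Ps$,
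\[
  \sum_{a\in\Ps}w(a)(a-b)^m=1=\sum_{a\in\Ps}\bar w(a)(\bar a-\bar b)^m=\sum_{a\in\Ps}\bar w(a)(a-b)^m .
\]
The functions $(x-b)^m$ span all functions on $\Ps$, so $w=\bar w$.

Consider the operator $(Tf)(b):=\sum_aw(a)(a-b)^mf(a)$. For $0\leq e\leq m$, the function $Tx^e$ is a polynomial in $x$ with leading term $(-1)^e\binom mex^e$. The kernel $w(a)(a-b)^m$ is invariant under conjugation, so $Ty+my$ is constant. Now write $y$ as a polynomial in $x$ of degree $e$, where $1\leq e\leq m$. Comparing leading coefficients gives $(-1)^e\binom me\equiv-m\pmod q$. So $e=1$, and $\Ps$ is collinear.
\end{proof}

\begin{remark}
For $q\equiv1\pmod 4$ the form $x_1^2+x_2^2$ is reducible, and the integral point sets of \cite{kk} are not the cliques of $\Paley(q^2)$. In this case our statements, and the symbols $\Ps_L$ and $\Ps_C$, refer to the Paley graph, that is, to an irreducible distance form.
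\end{remark}

\section{Conclusion}

For $q\equiv3\pmod 4$ we have determined the second largest size of a maximal integral point set in $\F_q^2$ for all primes $q>3$ and all but finitely many prime powers. For all but finitely many non-prime odd $q$, the two known series are the only maximal cliques of $\Paley(q^2)$, besides the lines, with at least $\frac{q+1}{2}$ points.

The two cases behave quite differently. For prime $q$ the proof is short, but it needs $m+3$ points of a coherent set. For non-prime $q$ the space $W$ is much smaller than the point set. This makes the proof longer, but it also lets the argument work with $m+1$ points, which is what the classification requires.

\end{document}
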